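# An exact density formula for unimodular Hausdorff size and dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unimodular Billingsley lemma of Baccelli, Haji-Mirsadeghi and Khezeli places the unimodular Hausdorff dimension between the lower and upper volume growth exponents. We show that the dimension always equals the essential infimum of the upper exponent. More precisely, we compute the Hausdorff size of every unimodular discrete space: it is the harmonic mean of the upper density of large balls containing the root. We also give a formula for the Minkowski dimensions and remove the logarithmic loss from the unimodular Frostman lemma. These results decide the seven numbered problems and conjectures of their paper. Finally, we exhibit unimodular trees with no dimension function.

## 1. Introduction

### Definitions

We follow [1]. A *unimodular discrete space* $[D,o]$ is a random rooted metric space whose closed balls $N_r(v)$ are finite and which satisfies the mass transport principle
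$$\mathbb E\sum_{v\in D} g(o,v)=\mathbb E\sum_{v\in D} g(v,o)$$
for all measurable, isomorphism-invariant $g\ge0$. A *weight* is an equivariant function $w:D\to[0,\infty)$, which may use extra randomness. It is *integrable* if $\mathbb Ew(o)<\infty$. We write $w(A)=\sum_{x\in A}w(x)$.

A *gauge* is a nondecreasing function $\varphi:[1,\infty)\to(0,\infty)$, extended by $\varphi(0)=0$. For $M\ge1$, set
$$\mathcal H^\varphi_M=\inf_R\ \mathbb E\,\varphi(R(o)).$$
The infimum is over equivariant $R:D\to\{0\}\cup[M,\infty)$ whose balls $N_{R(v)}(v)$ cover $D$, with the convention $N_0(v)=\emptyset$.

A *fractional cover* is an equivariant family $c_r(v)\ge0$, with finitely many nonzero terms for each $v$, such that
$$f_c(x):=\sum_{v,r}c_r(v)\mathbf 1\{x\in N_r(v)\}\ge1\qquad\text{for all }x\in D .$$
Let $\xi^\varphi_M$ be the infimum of $\mathbb E\sum_r c_r(o)\varphi(r)$ over fractional covers with radii at least $M$. Clearly $\xi^\varphi_M\le\mathcal H^\varphi_M$.

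The subscript $\infty$ denotes the increasing limit as $M\to\infty$, and the superscript $\alpha$ denotes the gauge $r^\alpha$. The *Hausdorff size* and *Hausdorff dimension* are
$$\mathcal M^\varphi=1/\mathcal H^\varphi_\infty,\qquad \operatorname{udim}_H D=\sup\{\alpha\ge0:\mathcal H^\alpha_1=0\},$$
with $\sup\emptyset=0$. A gauge is a *dimension function* if $0<\mathcal M^\varphi<\infty$.

Let $\lambda_r$ be the infimum of $\mathbb P(o\in S)$ over equivariant subsets $S$ whose $r$-balls cover $D$. The upper and lower *Minkowski dimensions* are the limsup and liminf of $-\log\lambda_r/\log r$ as $r\to\infty$.

Finally, let $g^+(w)$ and $g^-(w)$ be the limsup and liminf of $\log w(N_r(o))/\log r$. For $w\equiv1$ we write $g^\pm(D)$. These exponents do not depend on the root.

### Previous results

To my knowledge, the best general results are the following ones from [1].

* **Billingsley lemma** (Theorem 5.6). If $w$ is integrable and $w(D)>0$ a.s., then
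$$\operatorname{ess\,inf}g^-(w)\le\operatorname{udim}_HD\le\operatorname{ess\,inf}g^+(w).$$
Lemma 5.4 also derives lower bounds from growth in probability along a deterministic sequence of radii. Lemma 5.3 gives a one-sided bound on the size.
* **Comparison of weights** (Theorem 5.19). Two such weights satisfy $g^-(w_1)\le g^+(w_2)$ a.s.
* **Frostman lemma** (Theorem 7.2). There is a weight of mean $\xi^\alpha_M$ with $w(N_r(v))\le r^\alpha$ for all $v$ and all $r\ge M$. In general $\mathcal H^\alpha_1\le\xi^\alpha_1(1+|\log\xi^\alpha_1|)$ (Lemma 7.8). For point processes in $(\mathbb R^k,\ell_\infty)$ one has $\mathcal H^\alpha_1\le3^k\xi^\alpha_1$ (Corollary 7.17).
* **Minkowski dimensions** (Theorem 5.13). For point processes in $\mathbb R^k$, these are the decay rates of the expected inverse number of points in a random cube containing the root.

### New results

Call a gauge *regular* if
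$$C_\varphi:=\sup_{r\ge1}\frac{\varphi(3r)}{\varphi(r)}<\infty\qquad\text{and}\qquad\lim_{r\to\infty}\frac{\varphi(r+1)}{\varphi(r)}=1 .$$
Every power $r^\alpha$ with $\alpha\ge0$ is regular. Define the *upper density*
$$\Theta^\varphi_w=\limsup_{r\to\infty}\ \max_{v\in N_r(o)}\frac{w(N_r(v))}{\varphi(r)}\in[0,\infty],$$
and write $\Theta^\varphi$ when $w\equiv1$. The balls here contain the root but need not be centred at it. Let $\mathcal I$ be the $\sigma$-field of events of the marked space that do not depend on the root.

**Theorem 1 (density formula).** *For every unimodular discrete space and every regular gauge,*
$$\mathcal H^\varphi_\infty=\xi^\varphi_\infty=\mathbb E\big[1/\Theta^\varphi\big].\tag{1}$$
*Moreover, every integrable weight satisfies, with $0\cdot\infty=0$,*
$$\Theta^\varphi_w=\mathbb E[w(o)\mid\mathcal I]\ \Theta^\varphi\qquad\text{a.s.}\tag{2}$$
*In particular, $\mathcal M^\varphi=\Theta^\varphi$ a.s. for an ergodic space.*

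**Theorem 2 (exact Billingsley lemma).** *Let $[D,o]$ be a unimodular discrete space.*

*(a) For every integrable weight, $g^+(w)=g^+(D)$ and $g^-(w)=g^-(D)$ a.s. on $\{w(D)>0\}$.*

*(b) $\operatorname{udim}_HD=\operatorname{ess\,inf}g^+(D)$.*

*(c) The upper and lower Minkowski dimensions are the limsup and liminf of $-\log\mathbb E[1/\#N_r(o)]/\log r$.*

**Theorem 3 (Frostman lemma with a universal constant).** *For every unimodular discrete space, $\alpha\ge0$ and $1\le M<\infty$,*
$$\xi^\alpha_M\le\mathcal H^\alpha_M\le3^\alpha\xi^\alpha_M .$$
*For each $\alpha>0$ and each such $M$, the constant $3^\alpha$ cannot be replaced by any constant smaller than $2^\alpha$.*

The consequences for the questions of [1] are as follows.

| Question in [1] | Answer |
|---|---|
| Problem 5.12: is the dimension the upper growth exponent? | Yes (Theorem 2) |
| Problem 5.21: are growth exponents independent of the weight? | Yes, on $\{w(D)>0\}$ (Theorem 2) |
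| Conjecture 7.4: $\mathcal H^\alpha_M=\xi^\alpha_M$ | False for finite $M$, true for $M=\infty$ (Theorems 3 and 1) |
| Conjecture 8.4: size is monotone under embeddings | True, even without equivariance (Corollary 9) |
| Conjecture 5.17: non-Palm processes in $\mathbb R^k$ have $\mathcal M^k=0$ | True (Corollary 10) |
| Conjectures 8.2 and 8.3: recurrence and hitting | True for ergodic graphs of finite mean degree, false if either hypothesis is dropped (Section 7) |
| §8.4.1: is there a space with no dimension function? | Yes (Theorem 12) |

Several ideas come from elsewhere. The density $\Theta$ is a large-scale version of the Federer density, and (1) is an analogue of Magnani's area formula [10]. Selecting sets on widely separated scales goes back to Ornstein and Weiss [12]. Measurable Vitali selections appear in ergodic theory, for example in [3]. Inequality (5) below is a unimodular form of the modified maximal inequality of Sawano [14] and Terasawa [15]. The proof of Theorem 3 adapts the primal–dual method of Charikar and Panigrahy [5].

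## 2. Two tools

We use the following facts from [1, §2.5 and Proposition B.1].

* Equivariant markings can be coupled conditionally independently, and the marked space is unimodular.
* Conversely, every unimodular marking of $D$ is an equivariant process. Hence a cover may depend on given weights and on auxiliary i.i.d. labels.
* A property that holds a.s. at the root holds a.s. at every point.

Conditioning on an event in $\mathcal I$ preserves the mass transport principle.

Let $u$ be a weight and let $c_r(v)\ge0$ be any equivariant family. Sending mass $u(x)\sum_rc_r(v)\mathbf 1\{x\in N_r(v)\}$ from $v$ to $x$ gives
$$\mathbb E\sum_r c_r(o)\,u(N_r(o))=\mathbb E[u(o)f_c(o)].\tag{3}$$
The next lemma is immediate from (3).

**Lemma 4.** *Let $u$ be a weight and $\rho$ an equivariant radius function.*

*(i) If the balls $N_{\rho(v)}(v)$ are disjoint, then $\mathbb E\,u(N_{\rho(o)}(o))\le\mathbb Eu(o)$.*

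*(ii) If they cover an equivariant set $A$, then $\mathbb E\,u(N_{\rho(o)}(o))\ge\mathbb E[u(o);\,o\in A]$.*

*(iii) If $u(N_r(v))\le\varphi(r)$ for all $v$ and all $r\ge M$, then $\mathbb Eu(o)\le\xi^\varphi_M$.*

For each $L<\infty$ there is an equivariant colouring of $D$ by positive integers in which distinct points of the same colour are at distance greater than $2L$. To construct it, give each point $v$ i.i.d. uniform labels $U_1(v),U_2(v),\dots$. Colour $v$ by the least $i$ for which $v$ minimises $U_i$ on the finite set $N_{2L}(v)$. We call this an *$L$-colouring*.

From now on, a ball comes with a specified centre and radius.

**Lemma 5 (equivariant Vitali selection).** *Let $\mathcal F$ be an equivariant family of balls with radii in a finite deterministic subset of $[1,\infty)$. There is an equivariant disjoint subfamily such that each $N_r(x)\in\mathcal F$ meets a selected ball $N_s(v)$ with $s\ge r$. For such a pair,*
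$$x\in N_{2s}(v)\qquad\text{and}\qquad N_r(x)\subseteq N_{s+2r}(v)\subseteq N_{3s}(v).$$

*Proof.* Let $L$ be the largest radius and take an $L$-colouring. Process the radii in decreasing order, and for each radius process the colours in increasing order. At each step, select every ball of $\mathcal F$ with the current radius and centre colour that misses all balls selected earlier.

Balls selected at the same step are disjoint, by the colouring. A rejected ball meets an earlier selected ball, whose radius is at least its own. The inclusions follow from the triangle inequality. ∎

Selected balls have distinct centres, so they are described by a radius function $\rho$.

## 3. The density formula

The lower bound holds for every gauge.

**Proposition 6.** *Let $w$ be a weight, $\varphi$ any gauge, and $t$ an $\mathcal I$-measurable variable with values in $(0,\infty]$. If $\Theta^\varphi_w<t$ a.s. on $\{t<\infty\}$, then $\xi^\varphi_\infty\ge\mathbb E[w(o)/t]$.*

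*Proof.* Let $A_M$ be the set of $x$ such that $w(N_r(v))\le t\varphi(r)$ for every ball $N_r(v)\ni x$ with $r\ge M$. This is a measurable condition: for each $v$, it suffices to test $r=M$ and the countably many distances from $v$ that exceed $M$.

Put $u_M=w\mathbf 1_{A_M}/t$. A ball of radius $r\ge M$ that meets $A_M$ has $u_M$-weight at most $\varphi(r)$. A ball that misses $A_M$ has $u_M$-weight zero. By Lemma 4(iii), $\xi^\varphi_M\ge\mathbb Eu_M(o)$. The hypothesis gives $u_M(o)\uparrow w(o)/t$ a.s., and monotone convergence finishes the proof. ∎

For the upper bound, tripling every ball of a Vitali selection would lose the factor $C_\varphi$. We avoid this loss by selecting on many scales and tripling only on the cheapest one.

**Proposition 7.** *Let $\varphi$ be regular and let $u$ be an integrable weight with $\Theta^\varphi_u>1$ a.s. Then $\mathcal H^\varphi_\infty\le\mathbb Eu(o)$.*

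*Proof.* Call $N_r(v)$ *heavy* if $r$ is a positive integer and $u(N_r(v))\ge\varphi(r)$. Since $\varphi(\lceil r\rceil)/\varphi(r)\to1$, the root a.s. lies in heavy balls of arbitrarily large radius.

Fix $M\ge1$, $\varepsilon>0$ and $K\in\mathbb N$. Choose, in order, deterministic integers
$$M\le a_1\le b_1<a_2\le b_2<\dots<a_K\le b_K$$
with the following two properties:

* with probability at least $1-\varepsilon$, the root lies in a heavy ball with radius in $[a_j,b_j]$;
* $\varphi(r+2b_j)\le(1+\varepsilon)\varphi(r)$ for all $r\ge a_{j+1}$.

The second property can be arranged by regularity.

Apply Lemma 5 to all heavy balls with radius in $\bigcup_j[a_j,b_j]$, and let $\rho$ describe the selected balls. By heaviness and Lemma 4(i),
$$\mathbb E\varphi(\rho(o))\le\mathbb Eu(o).$$
Hence there is a deterministic index $j$ such that
$$\mathbb E\big[\varphi(\rho(o));\ a_j\le\rho(o)\le b_j\big]\le\mathbb Eu(o)/K .$$
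Define
$$R(v)=\begin{cases}\rho(v)+2b_j,&\rho(v)>b_j,\\ 3\rho(v),&a_j\le\rho(v)\le b_j,\\ 0,&\rho(v)<a_j.\end{cases}$$

By Lemma 5, every heavy ball with radius in $[a_j,b_j]$ lies inside some $N_{R(v)}(v)$. So the root is uncovered with probability at most $\varepsilon$. Add a ball of radius $M$ at each uncovered point. The result is an equivariant cover with radii at least $M$. Since $\rho(v)>b_j$ implies $\rho(v)\ge a_{j+1}$, we obtain
$$\mathcal H^\varphi_M\le(1+\varepsilon)\,\mathbb Eu(o)+\frac{C_\varphi}{K}\,\mathbb Eu(o)+\varepsilon\varphi(M).$$
Let $\varepsilon\to0$ and $K\to\infty$, and then let $M\to\infty$. ∎

**Proof of Theorem 1.** We omit the superscript $\varphi$. If $x\in N_r(v)$ and $d(x,y)=a$, then $y\in N_{r+a}(v)\supseteq N_r(v)$. Since $\varphi(r+a)/\varphi(r)\to1$, the density $\Theta_w$ does not depend on the root. It is therefore $\mathcal I$-measurable.

Put $m=\mathbb E[w(o)\mid\mathcal I]$. On $\{m=0\}$, the weight a.s. vanishes at the root and hence everywhere. So (2) holds on this event.

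Suppose for the moment that $m>0$ a.s. We claim that
$$\mathcal H_\infty=\xi_\infty=\mathbb E[m/\Theta_w].\tag{4}$$
Proposition 6 with $t=\Theta_w+\varepsilon$ gives $\xi_\infty\ge\mathbb E[m/(\Theta_w+\varepsilon)]$. Letting $\varepsilon\downarrow0$ yields
$$\mathcal H_\infty\ge\xi_\infty\ge\mathbb E[m/\Theta_w].$$

For the converse we may assume that the last expectation is finite, so $\Theta_w>0$ a.s. The weight $u=(\Theta_w^{-1}+\varepsilon)w$ has $\Theta_u>1$ a.s., including on $\{\Theta_w=\infty\}$. Proposition 7 gives
$$\mathcal H_\infty\le\mathbb E[m/\Theta_w]+\varepsilon\,\mathbb Ew(o).$$
This proves (4). The case $w\equiv1$ is (1).

Return to a general integrable $w$. Let $A\in\mathcal I$ be a subset of $\{m>0\}$ of positive probability. Under $\mathbb P(\cdot\mid A)$, apply (4) both to $w$ and to the constant weight $1$. The left side does not depend on the weight, so
$$\mathbb E[m/\Theta_w;A]=\mathbb E[1/\Theta;A].$$
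Both integrands are nonnegative and $\mathcal I$-measurable, and $A$ is arbitrary. They therefore agree a.s. on $\{m>0\}$, which proves (2). ∎

Identity (2) contains a pointwise ergodic theorem.

**Corollary 8.** *Let $w$ be integrable and $\varphi$ regular. Almost surely on $\{0<\Theta^\varphi<\infty\}$, every sequence of balls $B_n\ni o$ with radii $r_n\to\infty$ and $\#B_n/\varphi(r_n)\to\Theta^\varphi$ satisfies*
$$w(B_n)/\#B_n\to\mathbb E[w(o)\mid\mathcal I].$$

*Proof.* By (2), the limsup is at most $\mathbb E[w(o)\mid\mathcal I]$. Applying this bound to the weight $k-\min(w,k)$ shows that the liminf is at least $\mathbb E[\min(w(o),k)\mid\mathcal I]$. Let $k\to\infty$. ∎

## 4. Proof of Theorem 2

**(a)** We first show that, for weights $w_1,w_2$ and $t>0$,
$$\mathbb E\Big[w_2(o);\ \exists n\in\mathbb N:\ w_1(N_n(o))>t\,w_2(N_{2n}(o))\Big]\le\frac{\mathbb Ew_1(o)}t.\tag{5}$$
Apply Lemma 5 to the balls $N_n(x)$ with $n\le L$ and $w_1(N_n(x))>t\,w_2(N_{2n}(x))$. The doubled selected balls cover the set $A_L$ of centres of this family. By Lemma 4(ii) and (i),
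$$\mathbb E[w_2(o);o\in A_L]\le\mathbb E\,w_2(N_{2\rho(o)}(o))\le t^{-1}\mathbb E\,w_1(N_{\rho(o)}(o))\le t^{-1}\mathbb Ew_1(o).$$
Letting $L\to\infty$ proves (5).

Now let $w_1$ be integrable and let $t\to\infty$. Almost surely, each $x$ with $w_2(x)>0$ has a finite constant $C(x)$ such that
$$w_1(N_n(x))\le C(x)\,w_2(N_{2n}(x))\qquad\text{for all }n .$$
Hence $g^+(w_1)\le g^+(w_2)$ and $g^-(w_1)\le g^-(w_2)$ on $\{w_2(D)>0\}$. Apply this to the pairs $(w,1)$ and $(1,w)$.

**(b)** Multiplying radii by $M$ shows that $\mathcal H^\alpha_1\le\mathcal H^\alpha_M\le M^\alpha\mathcal H^\alpha_1$. By (1), it follows that $\mathcal H^\alpha_1=0$ if and only if $\Theta^\alpha=\infty$ a.s. Also,
$$\#N_r(o)\le\max_{v\in N_r(o)}\#N_r(v)\le\#N_{2r}(o).\tag{6}$$
Thus $\Theta^\alpha=\infty$ when $\alpha<g^+(D)$, and $\Theta^\alpha=0$ when $\alpha>g^+(D)$. This proves (b).

**(c)** Put $q(r)=\mathbb E[1/\#N_r(o)]$. We prove that, for $r\ge1$ and $K\in\mathbb N$,
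$$q(2r)\le\lambda_r,\qquad\lambda_{2Kr}\le2\,q(r)^{K/(K+1)}.\tag{7}$$
Part (c) follows by taking logarithms and letting $r\to\infty$, then $K\to\infty$.

The weight $x\mapsto1/\#N_{2r}(x)$ gives each $r$-ball mass at most $1$. Lemma 4(ii) then gives the first inequality.

For the second, let $u(x)=1/\#N_r(x)+q(r)$, so that $\mathbb Eu(o)=2q(r)$. Fix $v$, and put $V_0=1$ and $V_j=\#N_{jr}(v)$ for $j\ge1$. Each of the $V_j$ points $x$ within distance $jr$ of $v$ has $\#N_r(x)\le V_{j+1}$. Therefore $u(N_{Kr}(v))$ is at least each of the $K+1$ numbers
$$\frac{V_0}{V_1},\ \frac{V_1}{V_2},\ \dots,\ \frac{V_{K-1}}{V_K},\ q(r)V_K .$$
Their product is $q(r)$, so $u(N_{Kr}(v))\ge q(r)^{1/(K+1)}$.

Apply Lemma 5 to all balls of radius $Kr$, and let $S$ be the set of selected centres. The $2Kr$-balls around $S$ cover $D$. Lemma 4(i) gives $\mathbb P(o\in S)\,q(r)^{1/(K+1)}\le2q(r)$, which proves (7). ∎

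## 5. Proof of Theorem 3

Fix $\varepsilon>0$ and $n\in\mathbb N$, and put $L=M(1+\varepsilon)^n$. A *grid ball* is a ball of radius $M(1+\varepsilon)^i$ for an integer $0\le i\le n$. We construct a weight $u$ such that

* $u(N_s(v))\le s^\alpha$ for every grid ball;
* every point lies in a *tight* grid ball, meaning one for which equality holds.

Start with $u=0$ and process the colours of an $L$-colouring in order. At each point $x$ of the current colour, set $u(x)$ equal to the smallest current slack $s^\alpha-u(N_s(v))$ among the finitely many grid balls containing $x$. A grid ball contains at most one point of each colour, so the constraints are preserved. The point $x$ now lies in a tight ball, and that ball stays tight. The resulting weight has both properties, and $u\le M^\alpha$.

Apply Lemma 5 to the tight balls and triple the selected radii. These balls cover $D$, so Lemma 4(i) gives
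$$\mathcal H^\alpha_M\le3^\alpha\,\mathbb Eu(o).$$

Let $c$ be a fractional cover with radii at least $M$, and let $c^L$ be its restriction to radii at most $L$. For $r\in[M,L]$ we have $u(N_r(v))\le(1+\varepsilon)^\alpha r^\alpha$. By (3),
$$\mathbb Eu(o)\le(1+\varepsilon)^\alpha\,\mathbb E\sum_rc_r(o)r^\alpha+M^\alpha\,\mathbb E\big(1-f_{c^L}(o)\big)_+ .$$
The last term tends to zero as $n\to\infty$, by dominated convergence. Letting $\varepsilon\to0$ and minimising over $c$ gives $\mathcal H^\alpha_M\le3^\alpha\xi^\alpha_M$.

For the last assertion, take integers $n\ge k\ge2^\alpha$ and let $D=\{1,\dots,n\}^k$, with a uniform root. Put distinct points at distance $M$ if they differ in every coordinate, and at distance $2M$ otherwise. This is a metric. The fractional cover $c_M\equiv(n-1)^{-k}$ shows that
$$\xi^\alpha_M\le M^\alpha(n-1)^{-k}.$$

Given points $x^1,\dots,x^{k-1}$, choose $y$ with $y_i=x^i_i$ for $i<k$ and with $y_k\notin\{x^1_k,\dots,x^{k-1}_k\}$. Then $y$ is at distance $2M$ from every $x^i$. So every cover uses at least $k$ balls, or a ball of radius at least $2M$. In either case its total cost is at least $2^\alpha M^\alpha$, and hence $\mathcal H^\alpha_M\ge2^\alpha M^\alpha n^{-k}$. Thus
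$$\mathcal H^\alpha_M/\xi^\alpha_M\ge2^\alpha(1-1/n)^k,$$
which tends to $2^\alpha$ as $n\to\infty$. ∎

I do not know the optimal constant in $[2^\alpha,3^\alpha]$.

## 6. Applications to Hausdorff size

A space $[D_0,o_0]$ *embeds* in $[D,o]$ if the two can be coupled so that $D_0$ is a metric subspace of $D$ and $o_0=o$.

**Corollary 9.** *If a unimodular space $D_0$ embeds in a unimodular space $D$, then $\mathcal M^\varphi(D_0)\le\mathcal M^\varphi(D)$ for every regular gauge. The Hausdorff dimension and both Minkowski dimensions are monotone in the same way.*

*Proof.* Each ball of $D_0$ lies in the ball of $D$ with the same centre and radius. Hence $\Theta^\varphi(D_0)\le\Theta^\varphi(D)$, and (1) applies. The statements about dimensions follow from Theorem 2(b) and (c). ∎

**Corollary 10.** *Let $\Phi$ be a point-stationary point process in $\mathbb R^k$, with the metric of any norm. If $\Phi$ is not the Palm version of a stationary point process, then $\mathcal M^k(\Phi)=0$.*

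*Proof.* Let $V(x)$ be the Euclidean Voronoi cell of $x\in\Phi$. By Mecke's characterisation [11] (see also [8]), the law of a point-stationary process is the Palm measure of a $\sigma$-finite stationary measure on nonempty configurations. By the Voronoi inversion formula, this measure has total mass $\mathbb E\operatorname{vol}V(0)$. If the mass were finite, normalising would give a stationary process with Palm version $\Phi$. Hence $\mathbb E\operatorname{vol}V(0)=\infty$.

Let $B(x,L)$ denote a norm ball in $\mathbb R^k$, and let $\kappa=\operatorname{vol}B(0,1)$. The weight $w_L(x)=\operatorname{vol}(V(x)\cap B(x,L))$ satisfies $w_L(N_r(v))\le\kappa(r+L)^k$. So $\Theta^k_{w_L}\le\kappa$, and Proposition 6 gives $\mathcal H^k_\infty\ge\mathbb Ew_L(0)/\kappa$. Let $L\to\infty$. ∎

Two further expectations of [1] follow directly from (1).

**Cayley graphs.** In a finitely generated group of polynomial growth of degree $\alpha$, the ratio $\#N_r(o)/r^\alpha$ converges to a constant $c\in(0,\infty)$ [13, 4]. All balls of a given radius have the same size, so $\mathcal M^\alpha=c$. Positivity was conjectured in [1].

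**Zeros of simple random walk.** Let $\Psi$ be the zero set of two-sided simple random walk on $\mathbb Z$. By Chung and Hunt [6], $\limsup_n\#(\Psi\cap[0,n])/\sqrt{n\log\log n}$ is a.s. a finite positive constant. Take a gauge equal to $\sqrt{r\log\log r}$ for large $r$. By (6), $\Theta^\varphi$ lies between two finite positive constants, while $\Theta^{1/2}=\infty$. So $\varphi$ is a dimension function and $\mathcal M^{1/2}(\Psi)=\infty$, as guessed in [1, §8.4.1].

## 7. Recurrence and hitting

Let $[G,o]$ be a unimodular, connected, locally finite graph with its graph metric. A random subset $S\ni o$ is *equivariantly embedded* if the mass transport principle holds for all transports that depend on $(G,S)$ and are supported on $S\times S$. The set $S=\{o\}$ is an example. We give $S$ the metric induced from $G$.

**Theorem 11.** *Suppose $\mathbb E\deg(o)<\infty$ and $S$ is equivariantly embedded. Almost surely on the event $\{g^+(S)>g^+(G)-2\}$, simple random walk on $G$ visits $S$ infinitely often.*

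*In particular, suppose $G$ is also ergodic. If $\operatorname{udim}_HS>\operatorname{udim}_HG-2$, then $S$ is a.s. visited infinitely often. If $\operatorname{udim}_HG<2$, then $G$ is a.s. recurrent.*

*Proof.* Finite graphs are trivial. For $v\in S$, let $e(v)$ be the probability, given $(G,S)$, that the walk from $v$ never returns to $S$. Then $[S,o;e]$ is a unimodular marked space and $e\le1$. If the walk has positive probability of visiting $S$ only finitely often, decomposing at the last visit shows that $e(S)>0$. It thus suffices to prove that $g^+(S)\le g^+(G)-2$ a.s. on $\{e(S)>0\}$.

We use the Dirichlet principle [9, Chapter 2]: if $A$ is finite and $f$ is finitely supported and equal to $1$ on $A$, then
$$\sum_{v\in A}\deg(v)\,P_v(\text{no return to }A)\le\sum_{\{x,y\}\in E(G)}(f(x)-f(y))^2.$$
For an integer $r\ge1$, take $A=S\cap N_r(o)$ and $f(x)=\min\{1,(2-d(o,x)/r)_+\}$. This gives
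$$e(S\cap N_r(o))\le r^{-2}\sum_{x\in N_{2r}(o)}\deg(x).$$
By Theorem 2(a) applied on $S$, the left side has upper growth exponent $g^+(S)$ on $\{e(S)>0\}$. By Theorem 2(a) applied on $G$, the right side has upper growth exponent $g^+(G)-2$. This proves the first assertion.

For ergodic $G$, Theorem 2(b) gives $g^+(G)=\operatorname{udim}_HG$ and $g^+(S)\ge\operatorname{udim}_HS$ a.s. The hitting statement follows, and recurrence is the case $S=\{o\}$. ∎

**Both hypotheses are necessary**, already for $S=\{o\}$. A mixture of $\mathbb Z$ and $\mathbb Z^3$ has dimension $1$ and is transient with positive probability. So ergodicity cannot be dropped.

For the degree hypothesis, put
$$q_n=\lfloor\tfrac74\log_2(n+1)\rfloor,\qquad m_n=\lceil(n+1)^{2/3}\rceil,$$
so that $\sum_n m_n2^{-q_n}<\infty$. Take the one-ended tree with levels $0,1,\dots$ in which each vertex of level $n\ge1$ has $2^{q_n-q_{n-1}}$ children at level $n-1$. Replace each level-$n$ vertex by $m_n$ copies, and join all copies of adjacent vertices. Root the resulting graph $G$ at level $n$ with probability proportional to $m_n2^{-q_n}$.

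This rooted graph is the local limit of the uniformly rooted finite graphs lying below a vertex of high level, so it is unimodular. It is ergodic because $G$ is deterministic. An $r$-ball around a vertex of level $h$ has at most
$$2^{q_{h+r}}\sum_nm_n2^{-q_n}=O(r^{7/4})$$
vertices, so $\operatorname{udim}_HG\le7/4$. However, the unit flow spread evenly over the copies of an ancestral ray has energy $\sum_n1/(m_nm_{n+1})<\infty$. Hence $G$ is transient.

## 8. Trees with no dimension function

Let $Y$ be an offspring variable with $\mathbb EY=1$ and $\mathbb P(Y\ge k)\asymp k^{-\gamma}$, where $1<\gamma<2$. Put $\beta=\gamma-1$.

The unimodular *eternal Galton–Watson tree* $T$ [2] is built on a ray $o=v_0,v_1,\dots$. The descendants of $o$ form a Galton–Watson tree. For $n\ge1$, the vertex $v_n$ has $X_n$ children besides $v_{n-1}$, where
$$\mathbb P(X_n=k)=(k+1)\,\mathbb P(Y=k+1).$$
Each of these children starts a Galton–Watson tree, and all choices are independent. Note that $\mathbb P(X_n\ge x)\asymp x^{-\beta}$ for $x\ge1$.

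Duquesne [7] proved that continuum stable trees have no exact Hausdorff gauge that is continuous and regularly varying. By analogy, [1] guessed that such discrete trees have no regularly varying dimension function. We exclude every gauge.

**Theorem 12.** *For every gauge $\varphi$, regular or not,*
$$\mathcal M^\varphi(T)=\begin{cases}0,&\text{if }\sum_n(n/\varphi(n))^\beta<\infty,\\ \infty,&\text{otherwise.}\end{cases}$$
*In particular, $\operatorname{udim}_HT=\gamma/(\gamma-1)$, and $T$ has no dimension function.*

*Proof.* Put $a_j=2^j(2^j/\varphi(2^j))^\beta$. Since $\varphi$ is monotone, the series converges if and only if $\sum_ja_j<\infty$.

*The convergent case.* Criticality gives
$$\mathbb E[\#N_n(o)\mid X_1,X_2,\dots]\le 2n+1+n\sum_{i=1}^nX_i\le n\sum_{i=1}^n(X_i+3).$$
Since $\beta<1$, the tail bound gives $\mathbb E\min\{1,s(X_1+3)\}\le Cs^\beta$ for all $s>0$. By the conditional Markov inequality and subadditivity of $\min\{1,\cdot\}$,
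$$\mathbb P(\#N_n(o)>y)\le Cn(n/y)^\beta .$$
For $n=2^{j+2}$ and $y=\varepsilon\varphi(2^j)$, the right side is at most $C_\varepsilon a_j$. Borel–Cantelli and monotonicity give $\#N_{2r}(o)/\varphi(r)\to0$ a.s. By (6), $\Theta^\varphi=0$ a.s. Proposition 6, with arbitrarily small constant $t$, gives $\mathcal H^\varphi_\infty=\infty$.

*An estimate for forests.* We claim that there is a constant $A$ with the following property. If $k\ge An^{1/\beta}$, then with probability at least $1/2$, a forest of $k$ independent Galton–Watson trees has at least $nk/2$ vertices in generations $0,\dots,n-1$.

Let $W_m=\sum_{i\le m}(Y_i-1)$, where the $Y_i$ are i.i.d. copies of $Y$. The tail assumption gives
$$\mathbb E[Y^2;Y\le k]\le Ck^{2-\gamma},\qquad\mathbb E[Y;Y>k]\le Ck^{1-\gamma}.$$
Write $Y_i-1$ as the sum of the centred versions of $Y_i\mathbf 1\{Y_i\le k\}$ and $Y_i\mathbf 1\{Y_i>k\}$. Apply Kolmogorov's inequality to the first parts and Doob's $L^1$ maximal inequality to the second. For $A$ large enough, this gives
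$$\mathbb P\Big(\max_{m\le nk}|W_m|>k/2\Big)\le C'nk^{-\beta}\le\tfrac12 .$$

Generate the forest in breadth-first order from the $Y_i$. Its generation sizes satisfy $Z_i=k+W_{Z_0+\dots+Z_{i-1}}$. Outside the displayed event, either $Z_0+\dots+Z_{n-1}>nk$, or $Z_i\ge k/2$ for all $i<n$. In both cases the claim follows.

*The divergent case.* Fix $t>0$ and put
$$k_n=\big\lceil\max\{An^{1/\beta},\ 2t\varphi(4n)/n\}\big\rceil .$$
Let $E_n$ be the event that $X_n\ge k_n$ and that the trees of the first $k_n$ extra children of $v_n$ have, in total, at least $nk_n/2$ vertices in their first $n$ generations. These events are independent, and
$$\mathbb P(E_n)\ge c\min\{1/n,\ (n/\varphi(4n))^\beta\}$$
for some $c=c(t)>0$. The sum over $2^j\le n<2^{j+1}$ is at least $c'\min\{1,a_{j+3}\}$. Hence $\sum_n\mathbb P(E_n)=\infty$, and infinitely many $E_n$ occur a.s.

On $E_n$ we have $\#N_{2n}(o)\ge t\varphi(4n)$. So, almost surely, infinitely many integers $r$ satisfy
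$$\#N_r(o)\ge t\varphi(2r).\tag{8}$$

Given $M$ and $\varepsilon$, choose $L$ so that, with probability at least $1-\varepsilon$, (8) holds for some integer $r\in[M,L]$. Apply Lemma 5 to the balls $N_r(x)$ with integer $r\in[M,L]$ and $\#N_r(x)\ge t\varphi(2r)$. Double the selected radii, and add a ball of radius $M$ at each uncovered point. By Lemma 4(i),
$$\mathcal H^\varphi_M\le1/t+\varepsilon\varphi(M).$$
Let $\varepsilon\to0$ and $t\to\infty$. Then $\mathcal H^\varphi_M=0$ for every $M$, so $\mathcal M^\varphi(T)=\infty$.

Finally, for $\varphi(r)=r^\alpha$ the series converges exactly when $\alpha>\gamma/(\gamma-1)$. This gives the dimension. ∎
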